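\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\cost}{\mathrm{cost}}

\title{A short proof of the $(2+\epsilon)$-approximation for single machine scheduling with precedence constraints, release dates and total weighted completion time objective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sitters and Yang proved that $1|r_j,prec|\sum w_jC_j$ has a $(2+\epsilon)$-approximation algorithm for every $\epsilon>0$. We give a short and self-contained proof. List scheduling is a $2$-approximation if no job is longer than any release date that exceeds its own, and such release dates can be read off from a subset of a fixed grid.
\end{abstract}

\section{Introduction}

This note is about the problem written as $1|r_j,prec|\sum w_jC_j$ in the three-field notation of~\cite{GLLR}. The input is a set $J$ of $n$ jobs with a partial order $\prec$. Each job $j$ has a processing time $p_j$, a release date $r_j$ and a weight $w_j$, all nonnegative and rational. A schedule $\sigma$ gives job $j$ a start time $S_j\ge r_j$ and a completion time $C^\sigma_j=S_j+p_j$. Of any two jobs, one must be complete when the other starts, and if $h\prec j$ then $h$ must be complete when $j$ starts. So a schedule processes the jobs in a sequence that extends $\prec$. (Sort by start time, then by completion time, then consistently with $\prec$.) We want to minimize $\cost(\sigma)=\sum_j w_jC^\sigma_j$, and we denote the minimum by $\OPT$.

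Without release dates, the ratio $2$ can be reached in several ways~\cite{Schulz,HSSW,CM,JW}, and it is best possible under a variant of the unique games conjecture~\cite{BK}. With release dates, the ratio went from $3$~\cite{Schulz,HSSW} to $e+\epsilon$~\cite{SS} and then to $2.542$~\cite{Skutella}. Skutella~\cite{Skutella} conjectured that $2+\epsilon$ is possible, and Sitters and Yang~\cite{SY} proved it. We know of no other proof. Here we reprove their theorem with a deterministic algorithm that runs in time $2^{O(1/\epsilon^2)}$ times a fixed polynomial (Theorem~\ref{th:main}). The only outside fact we use is that linear programs can be solved in polynomial time.

The proof rests on one condition. Call release dates \emph{safe} if they are consistent with $\prec$ and if $r_k<r_h$ implies $p_k\le r_h$. For safe release dates, list scheduling in order of LP-values is a $2$-approximation. Any finite set $X$ of time points that reaches the last release date gives safe release dates by an explicit rule. If $X$ is the set of rounded start times of an optimal schedule, then these release dates cost almost nothing. We never need to know which job starts where. After splitting the instance by order of magnitude, $X$ lies in a grid with $O(1/\epsilon^2)$ points, and we try all subsets.

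The outer frame is that of~\cite{SY}. From there we take the list scheduling rule, the idea of examining the last uninterrupted run of jobs, the splitting by LP-values with a shifted geometric partition (which goes back to~\cite{Sitters}), and the idea of raising release dates. Rounding times to powers of $1+\delta$ and stretching the schedule are standard, see~\cite{Afrati}. What we replace is the core of~\cite{SY}, the algorithm for the subinstances. That algorithm aligns each start time to a multiple of $\epsilon p_j$, bounds the number of jobs with $S_j<p_j$, and guesses these jobs together with their start times. It then repairs the release dates iteratively until five conditions hold, and it needs a second analysis of list scheduling against the guessed schedule. Lemmas~\ref{lem:safe} and~\ref{lem:cheap} below take the place of all these steps. Two smaller savings come with this. We concatenate job sequences, so there is no need for tight schedules or disjoint time windows. We also use an LP of polynomial size, so there is no need for a separation routine. (Comparisons are with the arXiv version of~\cite{SY}.)

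\section{List scheduling with safe release dates}\label{sec:LS}

For a set $U$ of jobs, let $p(U)$ and $w(U)$ be its total processing time and total weight. We use the following relaxation in linear ordering variables~\cite{Potts}.
\begin{align}
\text{(LP)}\quad \min\ &\sum_{j} w_jC_j \nonumber\\
\text{s.t.}\ \ & C_h\le C_j && \text{for all } h\prec j, \label{eq:prec}\\
& C_j\ge r_h+\sum_{i:\,r_i\ge r_h}p_i\,y_{ij} && \text{for all $h,j$ with } r_h\le r_j, \label{eq:load}\\
& y_{jj}=1,\quad y_{ij}+y_{ji}=1,\quad y_{ij}\ge 0 && \text{for all $j$ and all } i\ne j. \nonumber
\end{align}
Given a schedule $\sigma$, let $C_j=C_j^\sigma$, and for $i\neq j$ let $y_{ij}$ indicate that $i$ comes before $j$. The jobs counted in~\eqref{eq:load} then all run between $r_h$ and $C_j$, so all constraints hold. Hence the optimal value of (LP) is at most $\OPT$. The next lemma is the usual property of such relaxations~\cite{Schulz,HSSW}.

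\begin{lemma}\label{lem:LP}
Every solution of (LP) satisfies $r_j+p_j\le C_j$ for all jobs $j$, and
\[
2\min_{j\in U}r_j+p(U)\le 2\max_{j\in U}C_j\qquad\text{for all nonempty } U\subseteq J.
\]
\end{lemma}
\begin{proof}
The first bound follows from~\eqref{eq:load} with $h=j$. It implies the second if $p(U)=0$. Otherwise, let $h$ have the smallest release date in $U$. Multiplying~\eqref{eq:load} by $p_j$ and summing over $j\in U$ gives
\[
p(U)\max_{j\in U}C_j\ \ge\ r_h\,p(U)+\sum_{i,j\in U}p_ip_jy_{ij}\ \ge\ r_h\,p(U)+\tfrac12p(U)^2.\qedhere
\]
\end{proof}

\begin{definition}
Release dates are \emph{safe} if
\begin{itemize}
\item[(i)] $h\prec j$ implies $r_h\le r_j$, and
\item[(ii)] $r_k<r_h$ implies $p_k\le r_h$.
\end{itemize}
\end{definition}

\noindent\textsc{Algorithm LP+LS} (for safe release dates):
\begin{itemize}
\item[1)] Solve (LP). Number the jobs so that $C_1\le\dots\le C_n$ and so that $h\prec j$ implies $h<j$.
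\item[2)] Whenever the machine is free, start the lowest numbered job that is released and not yet started. If there is none, wait for the next release.
\end{itemize}

The numbering exists by~\eqref{eq:prec}. If $h\prec j$, then $h<j$ and $r_h\le r_j$, so $h$ is chosen before $j$. The schedule is therefore feasible. The following theorem extends Theorem~1 of~\cite{SY}, which assumes $p_j\le r_j$ for all $j$.

\begin{theorem}\label{th:LS}
For safe release dates, algorithm LP+LS returns a schedule $\sigma$ of cost at most $2\,\OPT$.
\end{theorem}
\begin{proof}
It suffices to show that $C_j^\sigma\le 2C_j$ for each job $j$. Let $U$ be the longest run of consecutive jobs in $\sigma$ that ends with $j$, contains no idle time, and contains only jobs numbered at most $j$. Let $t$ be the time at which this run starts, and let $h$ have the smallest release date in $U$.

We claim that $t\le 2r_h$. We may assume $t>r_h$. Then $h$ is waiting during $[r_h,t)$, so the machine is busy in that interval, and the job $k$ just before $U$ completes at time $t$. Since $U$ is longest, $k>j\ge h$. The algorithm nevertheless chose $k$ rather than $h$ at time $S_k$, so $r_k\le S_k<r_h$. Now (ii) gives $p_k\le r_h$, and $t=S_k+p_k<2r_h$.

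By the claim and Lemma~\ref{lem:LP},
\[
C_j^\sigma=t+p(U)\le 2r_h+p(U)\le 2\max_{i\in U}C_i=2C_j.\qedhere
\]
\end{proof}

\section{A decomposition into bounded instances}\label{sec:decompose}

The decomposition in this section is a discrete version of the one in~\cite{SY}. From now on, fix
\[
K=\lceil 12/\epsilon\rceil,\qquad \delta=1/K,\qquad q=1+\delta,\qquad m=K^2.
\]

\begin{definition}
For $L>0$, an instance is \emph{$L$-bounded} if all its release dates and processing times are at most $q^mL$.
\end{definition}

\noindent\textsc{Algorithm Decompose:}
\begin{itemize}
\item[1)] Solve (LP) for the given instance, and let $J_0=\{j\mid C_j=0\}$.
\item[2)] For $b\in\{0,\dots,m-1\}$ and $j\notin J_0$, let $L_j(b)$ be the largest power $q^a\le C_j$ whose exponent is an integer $a\equiv b \pmod m$. Fix a value $b$ that minimizes $\sum_{j\notin J_0} w_jL_j(b)$. Jobs with the same value $L=L_j(b)$ form the \emph{group} $J_L=\{j\mid L\le C_j<q^mL\}$.
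\item[3)] Treat each group $J_L$ as an instance of its own, and compute a schedule $\sigma_L$ for it with algorithm \textsc{Bounded} of Section~\ref{sec:bounded}.
\item[4)] List $J_0$ in an order that extends $\prec$. Append the groups by increasing $L$, each in the sequence of $\sigma_L$. Process the jobs in the order of this list, each as early as possible, and return the resulting schedule $\sigma$.
\end{itemize}

By Lemma~\ref{lem:LP}, each group $J_L$ is $L$-bounded. The same lemma shows that the jobs of $J_0$ have $r_j=p_j=0$, so they complete at time $0$. The list extends $\prec$ by~\eqref{eq:prec}, so $\sigma$ is feasible. Let $\OPT_L$ be the optimal value of the instance $J_L$. Sums over $L$ range over the groups, with $J_0$ left out.

\begin{theorem}\label{th:decompose}
For any feasible schedules $\sigma_L$ in Step~3,
\begin{itemize}
\item[(a)] $\cost(\sigma)\le\sum_L\big(\cost(\sigma_L)+3L\,w(J_L)\big)$,
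\item[(b)] $\sum_L\OPT_L\le\OPT$, and
\item[(c)] $\sum_L L\,w(J_L)\le 2\delta\,\OPT$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) The jobs listed before $J_L$ are those with $C_j<L$. By Lemma~\ref{lem:LP}, they are released by time $L$ and have total processing time at most $2L$. So $\sigma$ completes them by time $3L$. It could then continue with $\sigma_L$ delayed by $3L$. As $\sigma$ starts each job as early as possible, no job of $J_L$ completes more than $3L$ later than in $\sigma_L$.

(b) An optimal schedule for $J$ restricts to a feasible schedule for each group.

(c) As $b$ varies, $L_j(b)$ runs through the $m$ largest powers of $q$ that do not exceed $C_j$. Its average over $b$ is thus at most
\[
\frac{C_j}{m}\big(1+q^{-1}+q^{-2}+\cdots\big)=\frac{q\,C_j}{m\delta}\le 2\delta\, C_j .
\]
The best $b$ therefore gives $\sum_L L\,w(J_L)\le 2\delta\sum_j w_jC_j\le 2\delta\,\OPT$.
\end{proof}

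\section{Checkpoints for bounded instances}\label{sec:bounded}

It remains to make the release dates of a bounded instance safe at little cost. We write $h\preceq j$ if $h\prec j$ or $h=j$.

\subsection{From checkpoints to release dates}

Let $X$ be a finite set of time points, called \emph{checkpoints}, with $\max X\ge r_j$ for all $j$. Say that job $j$ \emph{fits} the checkpoint $x$ if, for every $h\preceq j$,
\[
r_h\le x\qquad\text{and}\qquad\text{no checkpoint $x'$ satisfies } x<x'<p_h .
\]
Every job fits $\max X$. Define $r^X_j$ as the first checkpoint that $j$ fits. Clearly $r_j^X\ge r_j$.

\begin{lemma}\label{lem:safe}
The release dates $r^X$ are safe.
\end{lemma}
\begin{proof}
If $h\prec j$, then $h$ fits every checkpoint that $j$ fits, which gives (i). Job $k$ fits $r_k^X$, so any later checkpoint is at least $p_k$. Since $r^X_h$ is a checkpoint, this gives (ii).
\end{proof}

\subsection{Choosing the checkpoints}

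Consider an $L$-bounded instance. In this subsection, $J$ and $\OPT$ refer to that instance. Let $H=q^mL$ and $\Gamma=\{L,qL,q^2L,\dots,q^mL\}$.

\bigskip
\noindent\textsc{Algorithm Bounded:}\\
For each of the $2^m$ sets $X\subseteq\Gamma$ that contain $H$, run LP+LS with the release dates $r^X$. Return the cheapest schedule found.

\begin{lemma}\label{lem:cheap}
For one of these sets $X$, the instance with release dates $r^X$ has a schedule of cost at most $q\,\OPT+L\,w(J)$.
\end{lemma}
\begin{proof}
Let $S_j$ be the start times of an optimal schedule. Let $\hat S_j$ be the first point of $\Gamma$ that is at least $\min\{S_j,H\}$. This rounding is monotone, and $\hat S_j\le qS_j+L$. Take
\[
X=\{\hat S_j\mid j\in J\}\cup\{H\}.
\]
We check that each job $j$ fits $\hat S_j$. Let $h\preceq j$, so that $S_h\le S_j$. First, $r_h\le\min\{S_j,H\}\le\hat S_j$. Next, let $x'>\hat S_j$ be a checkpoint. If $x'=H$, then $x'\ge p_h$. Otherwise $x'=\hat S_i$ for a job $i$ with $S_i>S_j\ge S_h$. Then $h$ is complete when $i$ starts, and again $x'\ge\min\{S_i,H\}\ge p_h$.

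It follows that $r_j^X\le\hat S_j\le qS_j+L$. Stretching and delaying a schedule creates no overlap and keeps the order of the jobs. So the start times $qS_j+L$ are feasible for the release dates $r^X$, and their cost is at most $q\,\OPT+L\,w(J)$.
\end{proof}

\subsection{The approximation ratio}

\begin{theorem}\label{th:main}
For every $\epsilon>0$, algorithm \textsc{Decompose} is a deterministic $(2+\epsilon)$-approximation algorithm for $1|r_j,prec|\sum w_jC_j$. Its running time is $2^{O(1/\epsilon^2)}$ times a fixed polynomial in the input size.
\end{theorem}
\begin{proof}
Since $r^X\ge r$, each $\sigma_L$ is feasible for its group. By Theorem~\ref{th:LS} and Lemmas~\ref{lem:safe} and~\ref{lem:cheap}, it costs at most $2q\,\OPT_L+2L\,w(J_L)$. Theorem~\ref{th:decompose} now gives
\[
\cost(\sigma)\le\sum_L\big(2q\,\OPT_L+5L\,w(J_L)\big)\le(2+12\delta)\,\OPT\le(2+\epsilon)\,\OPT .
\]
There are at most $n$ groups, so we solve at most $1+n2^m$ linear programs, each with $O(n^2)$ variables and constraints. The values $C_j$ of the first one have polynomial bit length. Hence all powers of $q$ that occur have bit length polynomial in the input size and $K$. The remaining steps take polynomial time for each set $X$.
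\end{proof}

\section{Conclusion and remarks}

\paragraph{Fewer sets of checkpoints.}
The factor $2^{O(1/\epsilon^2)}$ can be lowered to $(1/\epsilon)^{O(1/\epsilon)}$ with the observation from~\cite{SY} that few jobs have $S_k<p_k$. For comparison, the running time in~\cite{SY} is $(n/\epsilon)^{O(1/\epsilon)}$, or $(1/\epsilon)^{O(1/\epsilon^2)}$ times a polynomial after a further rounding step.

In the proof of Lemma~\ref{lem:cheap}, let $X^*$ be $\Gamma$ with all open intervals $(\hat S_k,p_k)$ removed. That proof shows that $X\subseteq X^*$. Each job $j$ still fits $\hat S_j$ with respect to $X^*$, because $(\hat S_j,p_h)\subseteq(\hat S_h,p_h)$ for $h\preceq j$. So $X^*$ can be used in place of $X$. The interval of job $k$ is empty unless $S_k<p_k$ and $L<p_k$. Such a job completes between $L$ and $2H$, and at more than twice its start time. There are thus at most $2+\log_2(H/L)=O(K)$ nonempty intervals. It is enough to try the $m^{O(K)}$ sets that arise from $\Gamma$ by deleting $O(K)$ runs of consecutive points.

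\paragraph{The role of $\epsilon$.}
Safety itself is free. In an arbitrary instance, round each start time $S_j$ of an optimal schedule down to the nearest element of $\{r_i,p_i\mid i\in J\}$, and let $X$ be the set of rounded values. A rounded value is at least $r_h$ or $p_h$ whenever the start time is, so the argument of Lemma~\ref{lem:cheap} gives $r^X_j\le S_j$ for all $j$. For this $X$, algorithm LP+LS has cost at most $2\,\OPT$. The $\epsilon$ pays only for the search for $X$. We do not know whether the ratio $2$ can be reached in polynomial time; see also~\cite{JW}.

\begin{thebibliography}{99}

\bibitem{Afrati}
F.~Afrati, E.~Bampis, C.~Chekuri, D.~Karger, C.~Kenyon, S.~Khanna, I.~Milis, M.~Queyranne, M.~Skutella, C.~Stein, and M.~Sviridenko.
Approximation schemes for minimizing average weighted completion time with release dates.
In \emph{Proc.\ 40th FOCS}, pages 32--43, 1999.

\bibitem{BK}
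N.~Bansal and S.~Khot.
Optimal long code test with one free bit.
In \emph{Proc.\ 50th FOCS}, pages 453--462, 2009.

\bibitem{CM}
C.~Chekuri and R.~Motwani.
Precedence constrained scheduling to minimize sum of weighted completion times on a single machine.
\emph{Discrete Applied Mathematics}, 98:29--38, 1999.

\bibitem{GLLR}
R.~L. Graham, E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy~Kan.
Optimization and approximation in deterministic sequencing and scheduling: a survey.
\emph{Annals of Discrete Mathematics}, 5:287--326, 1979.

\bibitem{HSSW}
L.~A. Hall, A.~S. Schulz, D.~B. Shmoys, and J.~Wein.
Scheduling to minimize average completion time: off-line and on-line approximation algorithms.
\emph{Mathematics of Operations Research}, 22:513--544, 1997.

\bibitem{JW}
S.~J\"ager and P.~Warode.
Simple approximation algorithms for minimizing the total weighted completion time of precedence-constrained jobs.
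arXiv:2309.12031, 2023.

\bibitem{Potts}
C.~N. Potts.
An algorithm for the single machine sequencing problem with precedence constraints.
\emph{Mathematical Programming Study}, 13:78--87, 1980.

\bibitem{Schulz}
A.~S. Schulz.
Scheduling to minimize total weighted completion time: performance guarantees of LP-based heuristics and lower bounds.
In \emph{Proc.\ IPCO}, LNCS 1084, pages 301--315, 1996.

\bibitem{SS}
A.~S. Schulz and M.~Skutella.
Random-based scheduling: new approximations and LP lower bounds.
In \emph{Proc.\ RANDOM}, LNCS 1269, pages 119--133, 1997.

\bibitem{Sitters}
R.~Sitters.
Polynomial time approximation schemes for the traveling repairman and other minimum latency problems.
In \emph{Proc.\ 25th SODA}, pages 604--616, 2014.

\bibitem{SY}
R.~Sitters and L.~Yang.
A $(2+\epsilon)$-approximation for precedence constrained single machine scheduling with release dates and total weighted completion time objective.
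\emph{Operations Research Letters}, 46(4):438--442, 2018. arXiv:1706.07604.

\bibitem{Skutella}
M.~Skutella.
A 2.542-approximation for precedence constrained single machine scheduling with release dates and total weighted completion time objective.
\emph{Operations Research Letters}, 44:676--679, 2016. arXiv:1603.04690.

\end{thebibliography}

\end{document}
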